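\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZL}{\mathrm{ZL}^1}
\newcommand{\ZA}{\mathrm{ZA}}
\newcommand{\ZBL}{\mathrm{Z}_B\mathrm{L}^1(H)}
\newcommand{\ZBA}{\mathrm{Z}_B\mathrm{A}(H)}
\newcommand{\Lone}{\mathrm{L}^1}
\newcommand{\AM}{\mathrm{AM}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\fA}{\mathcal{A}}
\newcommand{\fC}{\mathcal{C}}
\newcommand{\fE}{\mathcal{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\fJ}{\mathcal{J}}
\newcommand{\fK}{\mathcal{K}}
\newcommand{\fM}{\mathcal{M}}
\newcommand{\fX}{\mathcal{X}}
\newcommand{\fY}{\mathcal{Y}}
\newcommand{\mean}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ptp}{\mathbin{\widehat{\otimes}}}

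\begin{document}

\title[Group algebras with amenable centre]
{The locally compact groups whose group algebras have amenable centre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all locally compact groups $G$ for which the centre $\ZL(G)$ of the group algebra is amenable. After a standard reduction, the condition is that each compact closure of a conjugacy class be a union of boundedly many cosets, taken from a fixed finite family of compact subgroups. The same condition characterises amenability of the central Fourier algebra $\ZA(G)$. For compact $G$ it says that $G$ has an open abelian subgroup, which proves conjectures of Azimifard, Samei and Spronk and of Alaghmandan and Spronk. For discrete $G$ it says that the finite conjugacy classes have bounded size.
\end{abstract}

\maketitle

For a locally compact group $G$, write $\ZL(G)$ for the centre of $\Lone(G)$, and $\ZA(G)$ for the algebra of class functions in the Fourier algebra $\mathrm{A}(G)$. This article decides when these algebras are amenable.

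Azimifard, Samei and Spronk \cite[Conj.\ 0.1]{ass} conjectured that, for compact $G$, the algebra $\ZL(G)$ is amenable exactly when $G$ has an open abelian subgroup. They proved non-amenability for non-abelian connected groups and for infinite products of non-abelian finite groups. Alaghmandan and Crann \cite[Cor.\ 4.5]{ac} later showed that an open abelian subgroup is sufficient. Alaghmandan and Spronk \cite{as} proved sufficiency for $\ZA(G)$ and conjectured necessity there too; further cases are in \cite{alaghmandan,vujicic}. Both converses are listed as open in the recent paper \cite{vujicic}. For discrete groups, Stegmeir \cite{stegmeir} showed that $\ZL(G)$ is amenable if the derived subgroup is finite. Alaghmandan, Choi and Samei \cite{acs1} asked whether the converse holds for groups with finite conjugacy classes, and proved it for restricted direct products of finite groups. They also raised the problem of finding an intrinsic criterion for general $G$.

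We give such a criterion. Both algebras are zero unless $G$ is an $[IN]$-group, that is, has a compact conjugation-invariant neighbourhood of the identity; see \cite{mosak}. For such $G$, the intersection $N$ of these neighbourhoods is a compact normal subgroup. It is trivial if $G$ is compact or discrete. For $x$ in $G/N$ we let $C_x$ be the closure of its conjugacy class, and we put
\[
H=\{x\in G/N: C_x\text{ is compact}\}.
\]
The \emph{coset ring} of a group is the Boolean algebra generated by the cosets of all its subgroups, closed or not.

\begin{theorem}\label{theo:main}
For an $[IN]$-group $G$ the following are equivalent:

{\bf (i)} $\ZL(G)$ is amenable;

{\bf (ii)} $\ZA(G)$ is amenable;

{\bf (iii)} $\{(x,y):x\in H,\ y\in C_x\}$ lies in the coset ring of $H\times H$;

{\bf (iv)} there are an integer $k$ and a finite family $\fK$ of compact subgroups of $H$ such that each $C_x$, $x\in H$, is a union of at most $k$ left cosets of members of $\fK$.
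\end{theorem}

\begin{corollary}\label{cor:main}
In each case below, the stated condition is necessary and sufficient for amenability of $\ZL(G)$, and also for amenability of $\ZA(G)$.

{\bf (i)} $G$ compact: $G$ has an open abelian subgroup.

{\bf (ii)} $G$ discrete: the finite conjugacy classes have bounded size. If all classes are finite, this means that the derived subgroup is finite.

{\bf (iii)} $G$ a connected $[IN]$-group: $G/N$ is abelian.
\end{corollary}

For compact groups, the conjecture of \cite{ass} has a short quantitative proof (Section \ref{sec:compact}). The point is that a single integrable function dominates all the minimal central idempotents. For non-compact groups, the counterparts of these idempotents are measures on a compactification, and there may be none to begin with. We produce them in Section \ref{ssec:large}, and turn their domination into group structure in Section \ref{ssec:necessity}. The examples of Section \ref{ssec:examples} show why the general criterion has to involve infinite compact subgroups. No separability is assumed.

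\subsection{Amenability}\label{ssec:amen}
Let $\fA$ be a commutative Banach algebra, with multiplication map $m:\fA\ptp\fA\to\fA$. A \emph{bounded approximate diagonal} (b.a.d.) is a bounded net $(\mu_\alpha)$ in $\fA\ptp\fA$ with $a\cdot\mu_\alpha-\mu_\alpha\cdot a\to0$ and $a\,m(\mu_\alpha)\to a$ for all $a$. Amenability is the existence of such a net \cite{johnson1}, and $\AM(\fA)$ is the infimum of the possible bounds. Pairing the two defining relations with characters $\phi,\psi$ of $\fA$ gives
\begin{equation}\label{eq:bad}
\pair{\mu_\alpha}{\phi\otimes\psi}\to\delta_{\phi,\psi}.
\end{equation}
The convergence is uniform on compact subsets of the diagonal, and on compact subsets of its complement.

Amenability passes to the closure of a continuous homomorphic image, and to extensions of one amenable algebra by another \cite{johnsonM}. We also need a theorem of Kepert \cite{kepert}: \emph{the fixed points of a finite group of continuous automorphisms of a commutative amenable Banach algebra form an amenable algebra.}

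\section{Compact groups}\label{sec:compact}

\subsection{Notation}
Here $G$ is compact, with Haar measure of mass one. A finite dimensional irreducible unitary representation $\pi$, of this or any other group, has degree $d_\pi$, character $\chi_\pi$ and normalised character $\psi_\pi=\chi_\pi/d_\pi$. We use Moore's theorem \cite{moore}: a compact group has an open abelian subgroup if and only if the degrees $d_\pi$ are bounded.

\subsection{A lower bound for the amenability constant}

\begin{theorem}\label{theo:compact}
Suppose $\pi_1,\dots,\pi_k\in\widehat G$ satisfy $d_{\pi_{i+1}}\geq 2d_{\pi_i}$ for $1\leq i<k$. Then $\AM(\ZL(G))\geq 3k/5$. Hence, if $\ZL(G)$ is amenable, then $G$ has an open abelian subgroup.
\end{theorem}

\begin{proof}
Take a b.a.d.\ with bound $C$, and let $\mu$ be a weak* cluster point of it in $\mathrm{M}(G\times G)$. As in \cite[Thm.\ 1.6]{ass}, $\mu$ is central, $\|\mu\|\leq C$, and (\ref{eq:bad}) gives $\int\bar\psi_\sigma\otimes\bar\psi_\pi\,d\mu=\delta_{\sigma,\pi}$. Let $\nu$ be the first marginal of $|\mu|$, and let $\Phi$ be the density of its absolutely continuous part. Then $\int\Phi\leq C$.

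The first marginal of $(1\otimes\bar\psi_\pi)\mu$ is a central measure with the same Fourier transform as $d_\pi\chi_\pi$, so it equals $d_\pi\chi_\pi(x)\,dx$. Its total variation measure is at most $\nu$, since $|\psi_\pi|\leq1$. Therefore
\[
d_\pi|\chi_\pi|\leq\Phi\quad\text{almost everywhere, for each }\pi\in\widehat G.
\]
Also $|\chi_\pi|\leq d_\pi$. With $t_i=d_{\pi_i}^2/\Phi$ we obtain $|\chi_{\pi_i}|^2\leq\Phi\min(t_i,t_i^{-1})$, where $t_{i+1}\geq4t_i$. Let $s$ be the largest $t_i$ which is at most $1$, and $t$ the smallest which exceeds $1$; put $s=0$ or $t=\infty$ if there is none. Summing two geometric series gives
\[
\sum_i\min(t_i,t_i^{-1})\leq\tfrac43(s+t^{-1})\leq\tfrac43(1+st^{-1})\leq\tfrac53.
\]
Thus $k=\sum_i\int|\chi_{\pi_i}|^2\leq\frac53\int\Phi\leq\frac53C$. The last assertion follows from Moore's theorem.
\end{proof}

\subsection{Finite groups}
For non-abelian finite groups, Choi \cite{choi} obtained the sharp bound $\AM(\ZL(G))\geq7/4$. On the other hand, no lower bound can tend to infinity with the largest degree \cite{acs2}. Theorem \ref{theo:compact} counts the scales on which degrees occur, and its order of growth is optimal.

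To see this, let $G$ be the Heisenberg group of triples $(a,b,c)$ over $\mathbb Z/2^n\mathbb Z$. Its degrees are $1,2,\dots,2^n$. Let $L_j$ consist of the triples with $a$ and $b$ divisible by $2^j$, and $K_j$ of the triples $(0,0,c)$ with $c$ divisible by $2^j$. Write $\lambda_L$ for the uniform probability measure on $L$. The idempotents $d_\pi\chi_\pi$ with $d_\pi=2^j$ are the measures $\gamma\lambda_{L_j}$, where $\gamma$ is a character of the abelian group $L_j/K_j$ which, if $j\geq1$, is non-trivial on $K_{j-1}$. For an abelian quotient $L/K$, the sum of $\gamma\lambda_L\otimes\gamma\lambda_L$ over all its characters is a probability measure. So the diagonal $\sum_\pi d_\pi^2\chi_\pi\otimes\chi_\pi$ is a signed sum of $2n+1$ probability measures. Hence $\AM(\ZL(G))\leq2k-1$ with $k=n+1$.

\section{Locally compact groups}

\subsection{Preliminaries and notation}\label{ssec:prelim}
Let $G$, $N$ and $H$ be as in Theorem \ref{theo:main}. Then $G/N$ has a base of invariant neighbourhoods of $e$, and $H$ is an open normal subgroup of it. The conjugations by elements of $G$ have compact closure $B$ in $\mathrm{Aut}(H)$, and $C_x=Bx$ for $x\in H$; see \cite{grosserm,liukkonenm}. A subscript $B$ will indicate the subalgebra of $B$-invariant functions. We have
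\[
\ZL(G)\cong\ZBL\quad\text{and}\quad\ZA(G)\cong\ZBA.
\]
The first identification is \cite[Cor.\ 1.5]{liukkonenm}. For the second, let $u\in\ZA(G)$. Since $u$ vanishes at infinity, it is zero on each class which is not relatively compact. The sets $\{t:\|u(t\,\cdot)-u\|_\infty\leq\eps\}$ are closed invariant neighbourhoods of $e$, so they contain $N$. Thus $u$ is a function on $G/N$ supported in $H$, and the identification follows from the usual functorial properties of Fourier algebras \cite{eymard}.

From now on, $H$ is any locally compact group and $B$ is any compact subgroup of $\mathrm{Aut}(H)$ containing the inner automorphisms $\Ad x$. Such an $H$ is amenable \cite{leptin}, and has a base of $B$-invariant neighbourhoods of $e$. We write
\[
[x,\beta]=x^{-1}\beta(x),\qquad [x,B_1]=\{[x,\beta]:\beta\in B_1\},\qquad f^B=\int_Bf\circ\beta\,d\beta .
\]
Averaging elements of $\mathrm{A}(H)$ shows that $\ZBA$ separates orbits. Two subgroups are \emph{commensurable} if their intersection has finite index in each. Theorem \ref{theo:main} is contained in the next result.

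\begin{theorem}\label{theo:HB}
The following are equivalent:

{\bf (i)} $\ZBL$ is amenable;

{\bf (ii)} $\ZBA$ is amenable;

{\bf (iii)} $\fC=\{(x,\beta(x)):x\in H,\ \beta\in B\}$ lies in the coset ring of $H\times H$;

{\bf (iv)} there are an integer $k$ and a finite family $\fK$ of compact subgroups of $H$ such that each orbit $Bx$ is a union of at most $k$ left cosets of members of $\fK$;

{\bf (v)} there are an open subgroup $B_1$ of $B$ and a finite family $\fK$ of compact $B_1$-invariant subgroups of $H$ such that, for each $x\in H$, some $K\in\fK$ satisfies
\[
B_1x\subset xK\subset Bx.
\]
\end{theorem}

We prove (ii)$\Leftrightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(v) in Section \ref{ssec:coset}, and show that (v) implies (iii) and (i) in Section \ref{ssec:sufficiency}. The main implication, (i)$\Rightarrow$(v), occupies Sections \ref{ssec:means}--\ref{ssec:necessity}.

Two facts about abstract groups are needed. B.\,H. Neumann \cite{neumann} showed that no group is a finite union of cosets of subgroups of infinite index. The theorem of Schlichting and Bergman--Lenstra \cite{schlichting,bergmanl} says that a subgroup $P$, for which the indices $[P:P\cap gPg^{-1}]$ are bounded, is commensurable with a normal subgroup. We use the latter as follows.

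\begin{lemma}\label{lem:bl}
Let a group $B_1$ act by automorphisms on a group $T$, and let $K$ be an invariant subgroup. Suppose that conjugation by each element of $K$ is implemented by an element of $B_1$, and that the $B_1$-orbits in $T/K$ have bounded size. Then there are an invariant subgroup $K^+\supset K$ with $[K^+:K]<\infty$, and a subgroup $B_2$ of finite index in $B_1$, such that $[x,B_2]\subset K^+$ for all $x\in T$.
\end{lemma}

\begin{proof}
Put $P=K\rtimes B_1\subset T\rtimes B_1$. The orbits of $P$ on $(T\rtimes B_1)/P=T/K$ are those of $B_1$, and their sizes are the indices $[P:P\cap gPg^{-1}]$. So $P$ is commensurable with a normal subgroup $Q$. Take $K^+=(Q\cap T)K$ and $B_2=Q\cap B_1$. For $\beta\in B_2$ we have $[x,\beta]=x^{-1}\beta x\beta^{-1}\in Q\cap T$.
\end{proof}

\subsection{Orbits and the coset ring}\label{ssec:coset}
For compact groups, the equivalence of (ii) and (iii) was observed by Alaghmandan and Spronk \cite{as}, and we follow their argument. This use of the coset ring goes back to Forrest and Runde \cite{forrestr}.

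\begin{proof}[Proof of {\rm (ii)$\Leftrightarrow$(iii)}]
The algebra $\ZBA$ is the predual of the fixed point algebra $\mathrm{VN}(H)^B$, which is commutative. The $B\times B$-invariant part of $\mathrm{A}(H\times H)$ is the predual of $\mathrm{VN}(H)^B\mathbin{\overline\otimes}\mathrm{VN}(H)^B$, and so equals $\ZBA\ptp\ZBA$. The kernel of $m$ consists of the invariant functions which vanish on $\fC$.

A b.a.d.\ converges pointwise to $1_\fC$, by (\ref{eq:bad}). Hence $1_\fC$ lies in the Fourier--Stieltjes algebra of the discretised group $H\times H$ \cite{eymard}. By Host's theorem \cite{host}, the idempotents of that algebra are the indicators of sets in the coset ring.

Conversely, in the Fourier algebra of an amenable group, the ideal of functions vanishing on a closed member of the coset ring has a bounded approximate identity \cite{fkls}. Apply this to $\fC$ and to the empty subset of $H$, and average. We find that $\ker m$ and $\ZBA$ both have bounded approximate identities, which implies amenability \cite{curtisl}.
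\end{proof}

\begin{proof}[Proof of {\rm (iii)$\Rightarrow$(iv)}]
Take fibres of $\fC$. There are subgroups $Q_1,\dots,Q_l$ of $H$ such that each $Bx$ is a Boolean combination of $l$ sets, the $i$th being empty or a left coset of $Q_i$. So $Bx$ is a union of at most $2^l$ atoms. Each atom is a coset of an intersection $Q$ of some of the $Q_i$, with finitely many cosets of groups $Q\cap Q_j$ removed. Let $Q^\circ$ be the intersection of $Q$ with all $Q_j$ for which $[Q:Q\cap Q_j]<\infty$. Then the atom is a union of at most $[Q:Q^\circ]$ sets $zE$, where $E$ is the complement in $Q^\circ$ of finitely many cosets of subgroups of infinite index.

By Neumann's lemma, $E\cap gE\neq\varnothing$ for all $g\in Q^\circ$. Hence $Q^\circ=EE^{-1}$ is relatively compact. Moreover $E$ is dense in $Q^\circ$, for otherwise finitely many translates of $Q^\circ\setminus E$ would cover $Q^\circ$. Since $Bx$ is closed, it is the union of the cosets $z\overline{Q^\circ}$. Only finitely many groups $Q^\circ$ occur as $x$ varies.
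\end{proof}

\begin{proof}[Proof of {\rm (iv)$\Rightarrow$(v)}]
We first improve $\fK$. In a finite cover of $Bx$ by closed subsets, those with non-empty interior already form a cover. Suppose $yK\subset Bx$, where $K\in\fK$, has $y$ as an interior point. Choose an open $B$-invariant neighbourhood $U$ of $e$ with $Bx\cap yU^2\subset yK$. If $\beta(y)\in yU$, then
\[
\beta(y)\,\beta(K\cap U)\subset Bx\cap yU^2\subset yK,
\]
so $\beta(K\cap U)\subset K\cap U$. Thus $K\cap U$ generates an open subgroup of $K$ with open stabiliser in $B$.

Discard the members of $\fK$ which have no such subgroup, replace each of the others by one, and adjoin their finitely many images under $B$. Let $B_1$ be an open normal subgroup of $B$ stabilising each member, and replace each $K$ by its open subgroup $K\cap\Ad^{-1}(B_1)$. After increasing $k$, condition (iv) still holds. Now $B$ permutes $\fK$, and each $K\in\fK$ is $B_1$-invariant and satisfies $\Ad K\subset B_1$.

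One of the cosets covering $Bx$ has measure at least $1/k$ for the invariant probability measure on $Bx$. Moving it by an element of $B$, we find $K_x\in\fK$ such that $xK_x\subset Bx$ and $xK_x$ has measure at least $1/k$. Its $B_1$-translates are cosets of $K_x$ of equal measure. Hence $B_1x$ meets at most $k$ left cosets of $K_x$.

Fix $K\in\fK$, and let $T$ be the set of $x$ for which $B_1x$ meets only finitely many left cosets of $K$. It is $B_1$-invariant and contains $K$. It is closed under products, because $K(B_1y)=(B_1y)K$ for all $y$. If $y\in T$ and $\Ad y\in B_1$, then all elements of $B_1y$ normalise $K$, so $y^{-1}\in T$. Every element of $T$ has a positive power $y$ of this kind, so $T$ is a group.

For $x\in T$, the set $xK_x\cap B_1x$ is non-empty, open in $xK_x$, and covered by finitely many cosets of $K$. Hence $[K_x:K_x\cap K]<\infty$, and $B_1x$ meets at most $k[K_x:K_x\cap K]$ cosets of $K$. As $\fK$ is finite, Lemma \ref{lem:bl} applies, and yields a compact group $K^+$. Let $K^-$ be the normal core of $K$ in $K^+$. The elements of $B_1$ which fix each point of $T/K^+$ and of $K^+/K^-$ form a closed subgroup $B_K$ of finite index, which is therefore open.

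For $x\in T$, the map $\beta\mapsto[x,\beta]K^-$ is a homomorphism from $B_K$ to the finite group $K^+/K^-$. So $S_x=[x,B_K]K^-$ is one of finitely many compact $B_K$-invariant subgroups. If $K_x=K$, then $x\in T$ and
\[
B_Kx\subset xS_x=B_K(xK^-)\subset Bx.
\]
Thus (v) holds with the open subgroup $\bigcap_{K\in\fK}B_K$.
\end{proof}

\subsection{Amenable centres}\label{ssec:sufficiency}
Assume (v). We may take $B_1$ normal in $B$. Then $\Ad[x,\beta]\in B_1$ for all $x\in H$ and $\beta\in B_1$. So we may replace $\fK$ by the family of all intersections of groups $\beta(K)\cap\Ad^{-1}(B_1)$, where $\beta\in B$ and $K\in\fK$. The members of $\fK$ now normalise one another. Their products form a finite family $\fJ$ of compact $B_1$-invariant subgroups of $\Ad^{-1}(B_1)$, which is permuted by $B$. By finiteness, $\beta(K)\subset K$ implies $\beta(K)=K$ for $K\in\fJ$. Put
\[
L_K=\{x\in H:[x,B_1]\subset K\}\qquad(K\in\fJ).
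\]
If $x\in L_K$ and $y\in K$, then $x^{-1}yxy^{-1}=[x,\Ad y]\in K$, so $x$ normalises $K$. It follows that $L_K$ is a closed subgroup in which $K$ is normal, and that $B_1$ acts trivially on $L_K/K$.

Let $K_x$ be the smallest member of $\fK$ containing $[x,B_1]$. Then $xK_x\subset Bx$ and $K_{\beta(x)}=\beta(K_x)$. If $y\in xK_x$, then $K_y\subset K_x$ and $y\in Bx$, so $K_y=K_x$. Thus $H$ is partitioned by the Borel sets
\[
E_K=\{x:K_x=K\}=L_K\setminus\bigcup\{L_{K'}:K'\in\fK,\ K'\subsetneq K\}\qquad(K\in\fK),
\]
and $E_KK=E_K$.

\begin{proof}[Proof of {\rm (v)$\Rightarrow$(iii)}]
The set $\{(x,xy):x\in E_K,\ y\in K\}$ is the intersection of $E_K\times H$ with the subgroup $\{(x,xy):x\in L_K,\ y\in K\}$, so it lies in the coset ring. The set $\fC$ is the union of the images of these sets under $\mathrm{id}\times\beta$, where $\beta$ runs through a transversal for $B/B_1$.
\end{proof}

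\begin{proof}[Proof of {\rm (v)$\Rightarrow$(i)}]
For $K\in\fJ$, let $\lambda_K$ be normalised Haar measure on $K$. Let $\fA_K$ consist of those $f\in\Lone(H)$ which vanish off $L_K$ and satisfy $f*\lambda_K=f$. If $L_K$ is open, then $\fA_K\cong\Lone(L_K/K)$. Otherwise $L_K$ is locally null and $\fA_K=\{0\}$. Since $\lambda_K*\lambda_{K'}=\lambda_{KK'}$ is central in $\mathrm{M}(L_{KK'})$, we have
\begin{equation}\label{eq:graded}
\fA_K*\fA_{K'}\subset\fA_{KK'}.
\end{equation}
If $f$ is continuous, compactly supported and $B$-invariant, then $f1_{E_K}\in\fA_K$ for $K\in\fK$. So $\ZBL$ lies in the closed span of the $\fA_K$.

Let $B_K$ now denote the stabiliser of $K$ in $B$, and let $\mathcal Z_K$ be the algebra of $B_K$-invariant elements of $\fA_K$. The group $B_K$ acts on $L_K/K$ through a finite group which includes the inner automorphisms. By Schur's theorem, $L_K/K$ has finite derived subgroup, so $\ZL(L_K/K)$ is amenable \cite[Thm.\ 2.2]{ass}. Kepert's theorem shows that $\mathcal Z_K$ is amenable.

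List the $B$-orbits in $\fJ$ as $O_1,\dots,O_s$, in such a way that $i<j$ whenever a member of $O_i$ strictly contains a member of $O_j$. Let $I_j$ be the closed span of the $\fA_K$ with $K\in O_1\cup\dots\cup O_j$, and put $J_j=I_j\cap\ZBL$. By (\ref{eq:graded}),
\[
\{0\}=J_0\subset J_1\subset\dots\subset J_s=\ZBL
\]
is a chain of closed ideals. For $K\in O_j$ consider the map
\[
\mathcal Z_K\to J_j/J_{j-1},\qquad f\mapsto\sum_{\beta\in B/B_K}f\circ\beta^{-1}+J_{j-1}.
\]
It is a homomorphism, since $\fA_{K'}*\fA_{K''}\subset I_{j-1}$ for distinct $K',K''\in O_j$. Its range is dense, since $f\mapsto f^B$ maps each $I_i$ onto $J_i$. Hence each $J_j/J_{j-1}$ is amenable, and so is $\ZBL$.
\end{proof}

\subsection{Characters and means}\label{ssec:means}
All positive definite functions are assumed continuous. Let $\fX_B(H)$ be the set of $B$-invariant positive definite functions $\phi$ with $\phi(e)=1$ and
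\begin{equation}\label{eq:spherical}
\int_B\phi(x\beta(y))\,d\beta=\phi(x)\phi(y)\qquad(x,y\in H).
\end{equation}
It is locally compact in the topology of uniform convergence on compact sets. Each $\phi$ defines a character of the algebra of $B$-invariant measures, and this algebra is commutative. The Bochner--Godement theorem for the Gelfand pair $(H\rtimes B,B)$ says that each $B$-invariant positive definite function $u$ has the form
\[
u=\int_{\fX_B(H)}\phi\,d\rho_u(\phi)
\]
for a unique finite positive Radon measure $\rho_u$; see \cite[Ch.\ 8, 9]{wolf}. Two consequences of (\ref{eq:spherical}) will be used. First, $\fX_{B\times B}(H\times H)$ consists of the functions $\phi\otimes\psi$. Second, if $B'$ is a closed subgroup of $B$ containing $\Ad H$ and $\psi\in\fX_{B'}(H)$, then $\psi^B\in\fX_B(H)$.

Let $\fE=\mathrm{C}(\Omega)$ be the uniform closure of the Fourier--Stieltjes algebra $\mathrm{B}(H)$, where $\Omega$ is its compact spectrum. Elements of $\fE$ are weakly almost periodic. So for each open subgroup $L$ there is a unique invariant mean $\mean_L(f)$ of $f|_L$; see \cite{burckel}. We regard $\mean_L$ as a probability measure on $\Omega$, and write $\mean=\mean_H$. If $M$ is another open subgroup, then $1_M\in\fE$ and
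\begin{equation}\label{eq:index}
1_M\mean_L=[L:L\cap M]^{-1}\mean_{L\cap M},
\end{equation}
where $1/\infty=0$. In particular, $\mean_L$ and $\mean_M$ are mutually singular unless $L$ and $M$ are commensurable.

Suppose $L$ is $B$-invariant. The $B$-invariant probability densities $a$ on $L$ form a convex commutative semigroup under convolution, which we direct by divisibility. For a unitary representation $\sigma$ and a vector $v$, the norms $\|\sigma(a)v\|$ decrease along this net. The vector of least norm in the closure of $\{\sigma(a)v\}$ is fixed by every $\sigma(a)$, hence by $L$. It is therefore the projection of $v$ onto the $L$-fixed vectors. So for positive definite $f$,
\begin{equation}\label{eq:decrease}
\int_L(a^**a)f\ \text{ decreases to }\ \mean_L(f).
\end{equation}
It follows that $\mean_L(f^B)=\mean_L(f)$ for $f\in\mathrm{B}(H)$. It also follows that $\mean_L$ commutes with integration of a bounded continuous family of positive definite functions against a finite Radon measure. Indeed, monotone convergence holds for nets of continuous functions and Radon measures.

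Let $\fF$ be the set of classes of finite dimensional irreducible unitary representations $\pi$ of $H$ whose orbit $B\pi$ is finite. Such a $\pi$ has open stabiliser. Put
\[
\fX_B^+(H)=\{\phi\in\fX_B(H):\mean(|\phi|^2)>0\}.
\]

\begin{lemma}\label{lem:orth}
{\bf (i)} If $\phi,\psi\in\fX_B(H)$ and $\mean(\psi\bar\phi)\neq0$, then $\psi=\phi$.

{\bf (ii)} $\fX_B^+(H)=\{\psi_\pi^B:\pi\in\fF\}$, and $\mean(|\psi_\pi^B|^2)=(|B\pi|d_\pi^2)^{-1}$ for $\pi\in\fF$.
\end{lemma}

\begin{proof}
{\bf (i)} By (\ref{eq:spherical}) and the invariance properties of $\mean$,
\[
\psi(x)\mean(\psi\bar\phi)=\mean\bigl(\psi(x\,\cdot)\bar\phi\bigr)=\mean\bigl(\psi\,\bar\phi(x^{-1}\cdot)\bigr)=\phi(x)\mean(\psi\bar\phi).
\]

{\bf (ii)} By Schur's lemma, any $\psi_\pi$ satisfies (\ref{eq:spherical}) for the closure of $\Ad H$. Hence $\psi_\pi^B\in\fX_B(H)$. The formula for the mean follows from orthonormality of the $\chi_\pi$. Now let $\phi\in\fX_B^+(H)$, and let $\sigma$ be its cyclic representation. Then $\sigma\otimes\bar\sigma$ has a non-zero fixed vector, so $\sigma$ contains a finite dimensional irreducible $\pi$. By cyclicity, $\mean(\phi\bar\chi_\pi)>0$. This number is constant along $B\pi$, so $\pi\in\fF$ by Bessel's inequality. Finally, $\phi=\psi_\pi^B$ by (i).
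\end{proof}

\begin{lemma}\label{lem:bounded}
Suppose $\inf\{\mean(|\phi|^2):\phi\in\fX_B^+(H)\}>0$, and let $R=\bigcap_{\pi\in\fF}\ker\pi$. Then $B$ has an open normal subgroup $B_1$ for which the sets
\[
S_x=[x,B_1]R\qquad(x\in H)
\]
form a finite family of closed $B_1$-invariant subgroups. They generate a $B$-invariant subgroup $S$ with $S/R$ compact. Each member of $\fX_B^+(H)$ is constant on each set $xS_x$.
\end{lemma}

\begin{proof}
Let $\bar H$ be the closure of the image of $H$ in $\prod_{\pi\in\fF}\mathrm{U}(d_\pi)$. The set $\fF$ is closed under complex conjugation and under taking constituents of tensor products, so it is the dual of $\bar H$. Each $\beta\in B$ extends to an automorphism of $\bar H$.

By Lemma \ref{lem:orth}, the numbers $|B\pi|d_\pi^2$ are bounded. Moore's theorem gives an open normal abelian subgroup $A$ of $\bar H$. It is an intersection of finitely many kernels, so it is invariant under an open subgroup $B'$ of $B$. Each character of $A$ occurs in some $\pi|_A$, and so has a $B'$-orbit of size at most $|B\pi|d_\pi$. Apply Lemma \ref{lem:bl} with $T=\widehat A$ and $K$ trivial. A subgroup of finite index in $B'$ acts trivially on $\widehat A$ modulo a finite subgroup, and hence fixes an open subgroup of $A$ pointwise. Let $H_1$ be the preimage in $H$ of the normal core of this subgroup in $\bar H$.

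Then $H_1$ is open, normal and of finite index, and $H_1/R$ is abelian. The elements of $B$ which fix $H_1/R$ pointwise form a closed subgroup of finite index. Inside it, choose an open normal subgroup $B_1$ of $B$ which also acts trivially on $H/H_1$. For $x\in H$, the map $\beta\mapsto[x,\beta]R$ is a continuous homomorphism from $B_1$ to $H_1/R$, and it depends only on $xH_1$. So the sets $S_x/R$ are finitely many compact subgroups of the abelian group $H_1/R$. Their product $S/R$ is compact, and is $B$-invariant because $B_1$ is normal. The last assertion follows from Lemma \ref{lem:orth} (ii), since $xS_x=(B_1x)R$.
\end{proof}

\subsection{A dominating measure}\label{ssec:dominate}
Until the end of Section \ref{ssec:necessity} we assume that $\ZBL$ is amenable. We view a b.a.d.\ $(\mu_\alpha)$ as a bounded net of $B\times B$-invariant functions in $\Lone(H\times H)$. After passing to a subnet,
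\[
\nu(f)=\lim_\alpha\iint f(x)|\mu_\alpha(x,y)|\,dx\,dy\qquad(f\in\fE)
\]
defines a finite positive measure on $\Omega$. Let $\Delta$ be the diagonal of $\fX_B(H)\times\fX_B(H)$. By (\ref{eq:bad}) and inner regularity, each finite Radon measure $\rho$ on this product satisfies
\begin{equation}\label{eq:diagmass}
\lim_\alpha\int\pair{\mu_\alpha}{\phi\otimes\psi}\,d\rho(\phi,\psi)=\rho(\Delta).
\end{equation}

\begin{lemma}\label{lem:dominate}
Let $B_0$ be an open normal subgroup of $B$ containing $\Ad H$, and let $O$ be a $B$-orbit in $\fX_{B_0}(H)$. Suppose that for each $\psi\in O$ there are an open $B_0$-invariant subgroup $L_\psi$ and $h_\psi>0$ such that the measure $\eps_\psi=h_\psi\bar\psi\,\mean_{L_\psi}$ satisfies
\begin{equation}\label{eq:atom}
\eps_\psi(\theta)=\delta_{\psi,\theta}\qquad(\theta\in\fX_{B_0}(H)).
\end{equation}
Then $\bigl|\sum_{\psi\in O}\eps_\psi\bigr|\leq\nu$ as measures on $\Omega$.
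\end{lemma}

\begin{proof}
Let $f$ be positive definite, and let $\rho$ be the measure on $\fX_{B_0}(H)$ representing $f^{B_0}$. By the consequences of (\ref{eq:decrease}), $\eps_\psi(f)=\eps_\psi(f^{B_0})=\rho(\{\psi\})$. Fix $\phi\in O$. Uniqueness of representing measures shows that $\theta^B=\phi^B$ exactly when $\theta\in O$. So (\ref{eq:diagmass}) gives
\[
\pair{\mu_\alpha}{f\otimes\phi}=\int\pair{\mu_\alpha}{\theta^B\otimes\phi^B}\,d\rho(\theta)\longrightarrow\rho(O)=\sum_{\psi\in O}\eps_\psi(f).
\]
This convergence extends by linearity to all $f\in\mathrm{B}(H)$. Since $|\phi|\leq1$, we get $|\sum_{\psi\in O}\eps_\psi(f)|\leq\nu(|f|)$ on a dense subspace of $\mathrm{C}(\Omega)$.
\end{proof}

\begin{lemma}\label{lem:ui}
For each probability measure $\lambda$ on $\Omega$ there is $\delta>0$ with the following property. If $\eps\ll\lambda$, $|\eps|\leq\nu$, and $f\in\fE$ satisfies $|f|\leq1$ and $\eps(f)=1$, then $\lambda(|f|^2)\geq\delta$.
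\end{lemma}

\begin{proof}
Let $\Phi\lambda$ be the absolutely continuous part of $\nu$, so that $|\eps|\leq\Phi\lambda$. Choose $t>0$ with $\int_{\Phi>t}\Phi\,d\lambda\leq\frac12$. Then $1\leq\int|f|\Phi\,d\lambda\leq\frac12+t\lambda(|f|^2)^{1/2}$.
\end{proof}

\subsection{The action modulo a compact subgroup}\label{ssec:large}

\begin{proposition}\label{prop:large}
There is a compact $B$-invariant subgroup $K$ of $H$ such that $H/K$ is abelian and $B$ acts on $H/K$ through a finite group.
\end{proposition}

\begin{proof}
Let $\mathcal U$ be the set of compactly supported $B$-invariant positive definite functions $u$ with $u(e)=1$. As $H$ is amenable, some net in $\mathcal U$ tends to $1$ uniformly on compact sets. For $u\in\mathcal U$ define invariant positive definite functions
\[
c_u(x)=\int|\phi(x)|^2\,d\rho_u(\phi),\qquad w_u(x,y)=\int\phi(x)\phi(y)\,d\rho_u(\phi).
\]
Then $0\leq c_u\leq1$ and $|w_u(x,y)|\leq c_u(x)^{1/2}$. We claim that $\mean(c_u)>0$ for some $u$.

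Let $g$ be $B$-invariant and positive definite, with $g(e)=1$. The measure $\rho$ representing $(g\otimes1)w_u$ has marginals $\rho_{gu}$ and $\rho_u$. By (\ref{eq:diagmass}),
\[
\ell_u(g):=\lim_\alpha\pair{\mu_\alpha}{(g\otimes1)w_u}=\rho(\Delta).
\]
In particular $\ell_u(1)=1$. For a $B$-invariant probability density $a$, put $t(\phi)=\int(a^**a)\phi\in[0,1]$. Since $1_\Delta(\phi,\psi)\leq t(\phi)+1-t(\psi)$, we have
\[
0\leq\ell_u(g)\leq\int(a^**a)gu+1-\int(a^**a)u .
\]
Let $u\to1$ and then use (\ref{eq:decrease}). We conclude that
\begin{equation}\label{eq:vanish}
\mean(g)=0\quad\Longrightarrow\quad\ell_u(g)\to0\text{ as }u\to1.
\end{equation}

Suppose the claim is false. Let $f=\prod_{i=1}^n(1-c_{u_i})$, where $n\geq0$ and $u_i\in\mathcal U$. Then $0\leq f\leq1$. Also $f-1$ is a linear combination of non-empty products of the $c_{u_i}$, and each such product has mean zero. By (\ref{eq:vanish}) there is $u\in\mathcal U$ with
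\[
\tfrac12\leq\bigl|\lim_\alpha\pair{\mu_\alpha}{(f\otimes1)w_u}\bigr|\leq\nu(fc_u^{1/2})\leq\nu(1)^{1/2}\nu(fc_u)^{1/2}.
\]
Thus $\nu(f(1-c_u))\leq\nu(f)-(4\nu(1))^{-1}$. Repeating this step makes $\nu$ negative on a non-negative function, which is absurd. The claim follows.

Next let $\phi\in\fX_B^+(H)$. By Lemma \ref{lem:orth} (i), the measure $\eps_\phi=\mean(|\phi|^2)^{-1}\bar\phi\,\mean$ satisfies (\ref{eq:atom}) with $B_0=B$. Lemmas \ref{lem:dominate} and \ref{lem:ui} show that $\mean(|\phi|^2)$ is bounded below, independently of $\phi$. Let $R$, $B_1$ and $S$ be given by Lemma \ref{lem:bounded}.

Take $u$ with $\mean(c_u)>0$. Every member of $\fX_B^+(H)$ equals $1$ on $R$. So for $x_1,\dots,x_n\in R$,
\[
\frac1{n^2}\sum_{i,j}u(x_j^{-1}x_i)\geq\rho_u\{\phi:\phi|_R=1\}\geq\int\mean(|\phi|^2)\,d\rho_u(\phi)=\mean(c_u).
\]
If $R$ were not compact, we could choose the $x_i$ to make all terms with $i\neq j$ vanish. This would give $1/n\geq\mean(c_u)$ for every $n$. Hence $R$, and with it $S$, is compact. Since $B_1$ acts trivially on $H/S$, this group has finitely many inner automorphisms, and so has finite derived subgroup. Let $K$ be the preimage of that subgroup.
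\end{proof}

\subsection{Necessity of the criterion}\label{ssec:necessity}
Fix $K$ as in Proposition \ref{prop:large}. Let $B_0$ be the kernel of the action of $B$ on $H/K$; it is open, normal, and contains $\Ad H$. Put $n=[B:B_0]$ and $\fY=\fX_{B_0}(H)$. Every subgroup containing $K$ is normal and $B_0$-invariant. Characters of open subgroups will be extended by zero.

The next lemma is a version of \cite[Prop.\ 2.3]{liukkonenm}; compare \cite[Lem.\ 2.1]{ass}. We prove the form we need.

\begin{lemma}\label{lem:clifford}
For $\phi\in\fY$ there are an open subgroup $L_\phi\supset K$, off which $\phi$ vanishes, and $h_\phi>0$ with the following property. For $\psi\in\fY$, the function
\[
\gamma(x)=h_\phi\int_K(\psi\bar\phi)(xz)\,dz
\]
is either zero, or a character of $L_\phi/K$ with $\psi=\gamma\phi$. When $\psi=\phi$ it is $1_{L_\phi}$.
\end{lemma}

\begin{proof}
Let $\sigma_x=\bar\phi\cdot(\delta_x*\lambda_K)$. This is a $B_0$-invariant measure on $xK$. If $\omega$ is a $B_0$-invariant measure on $yK$, then (\ref{eq:spherical}) gives $\int\bar\phi(tz^{-1})\,d\omega(z)=\pair{\omega}{\phi}\bar\phi(t)$. Hence
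\begin{equation}\label{eq:sigma}
\sigma_x*\omega=\pair{\omega}{\phi}\,\sigma_{xy}.
\end{equation}
Put $q(x)=\pair{\sigma_x}{\phi}=\int_K|\phi(xz)|^2dz$. Since $\sigma_x$ and $\sigma_e$ commute, $q(e)\sigma_x=q(x)\sigma_x$. Thus $q=q(e)1_L$ for a symmetric open set $L\supset K$, off which $\phi$ vanishes. Set $L_\phi=L$ and $h_\phi=1/q(e)$, so that $\gamma(x)=h_\phi\pair{\sigma_x}{\psi}$.

Take $\omega=\sigma_y$ in (\ref{eq:sigma}) and pair with $\psi$. This gives $\gamma(x)\gamma(y)=\gamma(xy)$ for $y\in L$. The case $\psi=\phi$ shows that $L$ is a subgroup. In general, $\gamma$ is zero or a character of $L/K$. Finally, take $x=e$ and let $\omega$ be the invariant probability measure on $B_0y$. Pairing with $\psi$ gives $\gamma(e)\psi(y)=\phi(y)\gamma(y)$.
\end{proof}

Write $\psi\sim\phi$ if $\psi=\gamma\phi$ for a character $\gamma$ of $L_\phi/K$. In that case $|\psi|=|\phi|$, so $L_\psi=L_\phi$ and $h_\psi=h_\phi$. Thus $\sim$ is an equivalence relation. By Lemma \ref{lem:clifford}, the measures $\eps_\phi=h_\phi\bar\phi\,\mean_{L_\phi}$ satisfy (\ref{eq:atom}). Therefore
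\begin{equation}\label{eq:dom}
\Bigl|\sum_{\psi\in B\phi}\eps_\psi\Bigr|\leq\nu\qquad(\phi\in\fY).
\end{equation}
There may be cancellation in this sum, and we must keep track of it. Let $\gamma_1\phi,\dots,\gamma_r\phi$ be the distinct members of $B\phi$ equivalent to $\phi$, so that $1\leq r\leq n$. Put $p_\phi=\gamma_1+\dots+\gamma_r$.

\begin{lemma}\label{lem:finite}
There is a finite family $\fM$ of pairwise non-commensurable open subgroups containing $K$ such that each $L_\phi$ is commensurable with some $M_\phi\in\fM$, and $p_\phi$ vanishes off $M_\phi$.
\end{lemma}

\begin{proof}
Let $E$ be a finite Boolean combination of cosets of open subgroups containing $K$. Put
\[
\tau_\phi(E)=r^{-1}\mean_{L_\phi}(1_E|p_\phi|^2).
\]
By Lemma \ref{lem:clifford}, this is the value of $\sum_{\psi\in B\phi}\eps_\psi$ on the function $r^{-1}1_Ep_\phi\phi$, whose modulus is at most $1_E$. By (\ref{eq:dom}) and orthogonality of the $\gamma_j$,
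\begin{equation}\label{eq:tau}
\tau_\phi(E)\leq\nu(1_E),\qquad\tau_\phi(E)\leq n\,\mean_{L_\phi}(1_E),\qquad\tau_\phi(L_\phi)=1.
\end{equation}

Suppose the groups $L_i=L_{\phi_i}$, $1\leq i\leq l$, are pairwise non-commensurable. Then the sets
\[
E_i=L_i\setminus\bigcup\{L_j:[L_i:L_i\cap L_j]=\infty\}
\]
are disjoint, and $\tau_{\phi_i}(E_i)=1$. Hence $l\leq\nu(1)$. So the groups $L_\phi$ fall into finitely many commensurability classes.

Fix one class and a member $M_0$ of it. The numbers $\nu(1_C)$, for $C\in H/M_0$, are summable. Let $L_\phi$ belong to the class, and put $s=[L_\phi:L_\phi\cap M_0]$. Then (\ref{eq:tau}) gives
\[
1\leq\sum_{C\in H/M_0}\min\bigl(\nu(1_C),n/s\bigr).
\]
The right side tends to zero as $s\to\infty$, so $s$ is bounded independently of $\phi$. For $x\in L_\phi$ we have
\[
\tau_\phi(xM_0)=\frac1{rs}\sum\gamma_i(x)\overline{\gamma_j(x)},
\]
where the sum is over pairs $(i,j)$ for which $\gamma_i$ and $\gamma_j$ agree on $L_\phi\cap M_0$. Each term is an $s$th root of unity. So $\tau_\phi(xM_0)$ takes only finitely many values as $\phi$ and $x$ vary.

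If $p_\phi(x)\neq0$, this value is positive, because a non-zero linear combination of characters of $L_\phi\cap M_0$ has positive mean square. Hence there is $\eta>0$, independent of $\phi$, such that $p_\phi(x)\neq0$ implies $\nu(1_{xM_0})\geq\eta$. Only finitely many cosets $xM_0$ therefore arise in this way. Each has finite order in the abelian group $H/M_0$, so together they generate a finite subgroup $M/M_0$. We take this $M$ as the member of $\fM$ for the given class.
\end{proof}

For $M\in\fM$, the group $B_0$ acts on $M$ through a compact group containing the inner automorphisms. So Section \ref{ssec:means} applies to this action.

\begin{lemma}\label{lem:uniform}
For each $M\in\fM$ we have $\inf\{\mean_M(|\theta|^2):\theta\in\fX_{B_0}^+(M)\}>0$.
\end{lemma}

\begin{proof}
Let $\phi\in\fY$, and suppose first that $M=M_\phi$. Consider the terms $\eps_\psi$ in (\ref{eq:dom}). Those with $M_\psi\neq M$ are singular with respect to $\mean_M$. The others fall into $\sim$-classes, and the sum over the class of $\psi$ is $h_\psi\overline{p_\psi\psi}\,\mean_{L_\psi}$. This is absolutely continuous with respect to $\mean_M$, by (\ref{eq:index}), since $p_\psi$ vanishes off $M$. Thus the absolutely continuous part of the sum in (\ref{eq:dom}) is
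\[
\eps=\sum\{\eps_\psi:\psi\in B\phi,\ M_\psi=M\}.
\]
It satisfies $|\eps|\leq\nu$ and $\eps(\phi)=1$. As $\fM$ is finite, Lemma \ref{lem:ui} gives $\delta>0$ with $\mean_{M_\phi}(|\phi|^2)\geq\delta$ for all $\phi\in\fY$.

For arbitrary $M\in\fM$, Lemma \ref{lem:clifford} gives $\mean_M(|\phi|^2)=(h_\phi[M:M\cap L_\phi])^{-1}$. If this is positive, then $[M:M\cap M_\phi]$ is finite, and
\[
[M:M\cap L_\phi]\leq[M:M\cap M_\phi]\,[M_\phi:M_\phi\cap L_\phi].
\]
So $\mean_M(|\phi|^2)\geq\delta/[M:M\cap M_\phi]$. Hence the non-zero values of $\mean_M(|\phi|^2)$, $\phi\in\fY$, are bounded below.

Finally, let $\theta\in\fX^+_{B_0}(M)$, and extend it by zero to $H$. Then $\theta=\int_\fY\phi\,d\rho(\phi)$ for some $\rho$, and $0<\mean_M(|\theta|^2)=\int\mean_M(\phi\bar\theta)\,d\rho(\phi)$. By Lemma \ref{lem:orth} (i), $\theta=\phi|_M$ for some $\phi\in\fY$.
\end{proof}

\begin{proof}[Proof of {\rm (i)$\Rightarrow$(v)} in Theorem \ref{theo:HB}]
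Apply Lemma \ref{lem:bounded} to each $M\in\fM$. We obtain an open subgroup $B_M$ of $B_0$ and a finite family of closed $B_M$-invariant subgroups $S_{M,x}\supset[x,B_M]$, for $x\in M$. Each member of $\fX^+_{B_0}(M)$ is constant on $xS_{M,x}$. Put
\[
B_1=\bigcap_{M\in\fM}B_M,\qquad K_x=K\cap\bigcap\{S_{M,x}:M\in\fM,\ x\in M\}\quad(x\in H).
\]
The groups $K_x$ are compact, $B_1$-invariant and finite in number, and $B_1x\subset xK_x$.

Let $\phi\in\fY$ and $M=M_\phi$. We claim that $p_\phi\phi$ is constant on $xK_x$. If $x\notin M$, then it vanishes on $xK$, by Lemma \ref{lem:finite}. If $x\in M$, note that $p_\phi\phi$ is a sum of functions $\psi\sim\phi$. Each of these restricts to a member of $\fX_{B_0}^+(M)$, since $L_\psi$ is commensurable with $M$. So each is constant on $xS_{M,x}$, and the claim follows.

Now $\phi^B$ is a linear combination of functions $p_\psi\psi$ with $\psi\in B\phi$, so it is constant on $xK_x$. Every $B$-invariant positive definite function $u$ can be written as $\int_\fY\phi\,d\rho(\phi)=\int_\fY\phi^B\,d\rho(\phi)$, so it too is constant on $xK_x$. Such functions separate orbits, because their span contains $\ZBA$. Therefore $xK_x\subset Bx$.
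\end{proof}

This completes the proofs of Theorems \ref{theo:HB} and \ref{theo:main}.

\subsection{Consequences and examples}\label{ssec:examples}

\begin{proof}[Proof of Corollary \ref{cor:main}]
{\bf (i)} By Theorem \ref{theo:main} the two algebras are amenable together, so necessity follows from Theorem \ref{theo:compact}. Conversely, let $A$ be an open normal abelian subgroup. Each conjugacy class is a union of at most $[G:A]$ cosets $y\{y^{-1}aya^{-1}:a\in A\}$. The compact subgroup in braces depends only on $yA$, so condition (iv) of Theorem \ref{theo:main} holds.

{\bf (ii)} Compact subgroups are finite, so condition (iv) says that the finite classes have bounded size. A group has all its classes of bounded finite size exactly when its derived subgroup is finite \cite{neumann}.

{\bf (iii)} Here $H=G/N$. Suppose condition (iv) holds. For $x$ near $e$, the set $C_x$ lies in a small invariant neighbourhood of $e$, and so contains no coset of a non-trivial member of $\fK$. Hence $C_x$ is finite. Being connected, it is a point. Thus $G/N$ has open centre, and is abelian. The converse is clear.
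\end{proof}

The compact and discrete cases might suggest that amenability forces a subgroup of finite index to act trivially modulo a finite group. This is false. Let $\omega\in\mathbb T$ have infinite order, and give $G=\mathbb Z^2\times\mathbb T$ the product
\[
(j,k,z)(j',k',z')=(j+j',\,k+k',\,zz'\omega^{jk'}).
\]
Then $H=G$, and each $C_x$ is a point or a coset of $\mathbb T$. So $\ZL(G)$ is amenable. However, in every subgroup of finite index the commutators are dense in $\mathbb T$.

Nor does amenability of the centre pass to open subgroups of finite index. Let $F$ be an infinite discrete field of characteristic $2$, and let $K=\mathrm{Hom}(F,\mathbb F_2)$ be its compact dual. Make $K$ an $F$-module by $(vb)(w)=b(vw)$, and let $D$ be $K$ with the discrete topology. Give $G=F\times D\times K$ the product
\[
(v,b,c)(v',b',c')=(v+v',\,b+b',\,c+c'+vb').
\]
The class of $(v,b,c)$ is $\{(v,b)\}\times(c+vD+Fb)$. If $(v,b)\neq(0,0)$, it is dense in a coset of $K$. So $\ZL(G)$ is amenable.

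Now let $G_1$ be the subgroup of index two defined by $b(1)=0$. In $G_1$, the class of $(v,0,0)$, for $v\neq0$, is a coset of $\{c\in K:c(v^{-1})=0\}$. These are infinitely many distinct open subgroups of $K$. If condition (iv) held, each would contain a member of $\fK$ which is open in $K$. But an open subgroup of $K$ lies in only finitely many subgroups of $K$. Hence $\ZL(G_1)$ is not amenable.

\end{document}
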